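\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}{\mathrm{br}}
\newcommand{\ngl}{\mathsf{neg}}
\newcommand{\rd}{\mathsf r}
\newcommand{\bl}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}

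\begin{document}
\title[Potts dynamics at the uniqueness threshold]{Potts Glauber dynamics on random regular graphs\\ at the tree uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Glauber dynamics for the ferromagnetic $q$-state Potts model on a random $\Delta$-regular graph mixes in polynomial time exactly at the tree uniqueness threshold $\beta_u(q,\Delta)$, for all $q,\Delta\ge3$. The dynamics is known to mix in nearly linear time below $\beta_u$ and to need exponential time above it. The threshold was the remaining case of a conjecture of Coja-Oghlan, Galanis, Goldberg, Ravelomanana, \v Stefankovi\v c and Vigoda.

With probability $1-o(1)$, the mixing time at $\beta_u$ lies between $n^{4/3-o(1)}$ and $n^{C}$. Polynomial mixing of the Swendsen--Wang and random-cluster dynamics at $\beta_u$ follows. The difficulty is that the ordered phases already exist on the infinite tree at $\beta_u$. We represent each of them by a critical percolation, in which it is shattered, and show by an exact count of edges with two open arms that it cannot trap the dynamics on a finite graph.
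\end{abstract}
\maketitle

\section{Introduction}
The ferromagnetic Potts model is the standard example of a spin system with a first-order phase transition. For a graph $G=(V,E)$, an integer $q\ge2$ and an inverse temperature $\beta>0$, it gives a coloring $\sigma\in[q]^V$ the probability
\[
\mu(\sigma)\propto\exp\big(\beta\,|\{uv\in E:\sigma_u=\sigma_v\}|\big).
\]
This paper concerns its \emph{Glauber dynamics}, the Markov chain with the following transitions:
\begin{enumerate}
\item Pick a vertex $v$ uniformly from $V$;
\item Redraw the color of $v$ from $\mu$, conditioned on all other colors.
\end{enumerate}
Its \emph{mixing time} $\tmix$ is the number of steps needed to come within total variation distance $1/4$ of $\mu$ from every starting state.

We take $G$ to be a uniformly random $\Delta$-regular graph on $n$ vertices, and write $d=\Delta-1$. The dynamics then changes behavior at the uniqueness threshold $\beta_u=\beta_u(q,\Delta)$ of the infinite $\Delta$-regular tree~\cite{Hag}, which is given by
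\begin{equation}\label{eq:betau}
e^{\beta_u}-1=\inf_{y>1}\frac{(y-1)(y^d+q-1)}{y^d-y}.
\end{equation}
For $\beta<\beta_u$, Blanca and Gheissari~\cite{BG} proved that the related random-cluster dynamics mixes in $\Theta(n\log n)$ steps. In the same range, Blanca, Gheissari, Park and Zhang~\cite{BGPZ} recently obtained $n\operatorname{polylog}n$ for the Potts Glauber dynamics and $O(\log n)$ for the Swendsen--Wang dynamics. For $q\ge3$ and $\beta>\beta_u$, Coja-Oghlan et al.~\cite{CO} showed that the Glauber dynamics needs $e^{\Omega(n)}$ steps.

The authors of~\cite{CO} conjectured that the Glauber dynamics is fast for all $\beta\le\beta_u$, equality included. They also singled out the Swendsen--Wang dynamics at $\beta=\beta_u$ as an open problem. Their evidence was the complete graph, where at the corresponding point the two chains mix in order $n^{4/3}$ steps~\cite{CDLLPS} and $n^{1/3}$ steps~\cite{GSV}. To our knowledge, no polynomial bound was known at $\beta_u$ on random regular graphs, for any of these chains and any $q,\Delta\ge3$. We prove one, and we show that a polynomial slowdown does occur.

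\begin{theorem}\label{thm:main}
Fix integers $q,\Delta\ge3$ and let $\beta=\beta_u(q,\Delta)$. There is $C=C(q,\Delta)$ such that, with probability $1-o(1)$ over the random $\Delta$-regular graph on $n$ vertices, the Potts Glauber dynamics satisfies
\[
\frac{n^{4/3}}{C\log^4n}\le\tmix\le n^{C}.
\]
\end{theorem}

The threshold differs in kind from the regime below it. For $q\ge3$ it is a \emph{spinodal} point: the $q$ ordered Gibbs measures on the tree are already present at $\beta_u$, and they are far from the disordered one. Boundary influence on the tree therefore does not decay at all, whereas the proofs in~\cite{BG,BGPZ} start from this decay. The escape from an ordered phase is purely a finite-size effect.

Polynomial bounds at uniqueness thresholds are known for the hard-core and Ising models~\cite{CCYZ}; see~\cite{PS} for a lower bound for the critical Ising model on random graphs. Those transitions are continuous, and the upper bounds use correlation estimates that hold under all pinnings. For the Potts model such estimates can fail even below $\beta_u$~\cite{BGPZ}. On the complete graph one can follow the color counts, but on a sparse graph they do not form a Markov chain.

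Together with~\cite{BGPZ,CO}, Theorem~\ref{thm:main} determines the temperatures at which the dynamics is fast.

\begin{corollary}
Fix $q,\Delta\ge3$ and $\beta>0$. With probability $1-o(1)$, the Potts Glauber dynamics on the random $\Delta$-regular graph has mixing time $n^{O(1)}$ if $\beta\le\beta_u$, and $e^{\Omega(n)}$ otherwise.
\end{corollary}

The upper bound also passes to the cluster dynamics, through Ullrich's comparison inequalities~\cite{U1,U2}.

\begin{corollary}\label{cor:SW}
Fix integers $q,\Delta\ge3$. With probability $1-o(1)$ over the random $\Delta$-regular graph, the Swendsen--Wang dynamics at $\beta_u$ and the random-cluster Glauber dynamics at $p=1-e^{-\beta_u}$ have mixing time $n^{O(1)}$.
\end{corollary}

\subsection*{Proof ideas}
We build on an idea of Blanca and Gheissari~\cite{BG}, namely that worst-case boundary conditions can be ignored once one knows that the dynamics only lingers among \emph{shattered} configurations, where the model is close to independent percolation. Our count of edges with two arms, described below, resembles their observation that an edge of such a configuration feels its surroundings only through \emph{two} open paths. The Potts dynamics is not monotone, so we cannot use their burn-in period. Instead we study distributions that are almost stationary, as in~\cite{LMRRW} and in the shattering--escape dichotomy of~\cite{BGPZ}.

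An ordered phase has a giant random-cluster component, so it is not shattered in the usual sense. We therefore attach to it a different percolation, which at $\beta_u$ is exactly critical. In this representation the ordered phase is shattered. When we count the edges around the components that contain cycles, criticality makes the edges with one arm cancel. The edges with two arms leave a term of definite sign, and the sparsity of the random graph leaves nothing to balance it. To justify the count, we also show that critical clusters of any size can be recolored by single-site updates at polynomial cost.

\begin{remark}
Our exponent $C$ is not explicit, and we expect the truth to be $4/3$. The two cluster dynamics are slow in a window $(\beta_u,\beta_s)$~\cite{CO} and fast above it~\cite{BGPZlow,Li}. We do not treat the endpoint $\beta_s$, or non-integer $q$.
\end{remark}

\subsection*{Organization of paper}
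Section~\ref{sec:prelim} introduces the percolation representations and the almost stationary distributions, and Section~\ref{sec:sketch} splits the upper bound into three propositions. Section~\ref{sec:pure} shows that an almost stationary distribution decomposes into phases. Section~\ref{sec:trees} treats the recoloring of trees, and Section~\ref{sec:ordered} rules out the ordered phases. The upper bound is completed in Section~\ref{sec:upper}, and the lower bound is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}
From now on $q,\Delta\ge3$ are fixed, $\beta=\beta_u$, and $w=e^\beta-1$. We write $\hat p=w/(q+w)$. Constants $C$ depend only on $q$, $\Delta$ and any indicated parameters, and may change between lines. The ball of radius $r$ about $v$ in $G$ is $B_r(v)$.

\subsection{Random $\Delta$-regular graphs}
The upper bound uses only the following properties.

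\begin{definition}
A sequence of $\Delta$-regular graphs $G_n$ on $n$ vertices is \emph{good} if:
\begin{enumerate}[(G1)]
\item for each $\delta>0$ there is $\eps>0$ such that, for large $n$, every set $S$ of at most $\eps n$ vertices spans at most $(1+\delta)|S|$ edges;
\item all adjacency eigenvalues except the largest are bounded away from $\pm\Delta$;
\item the numbers $c_j$ of $j$-cycles satisfy $c_j\le jd^j\log n$ for all $j$, and $\sum_jc_jd^{-j}\le\log^2n$.
\end{enumerate}
\end{definition}

\begin{fact}\label{fact:good}
There are sets $\mathcal G_n$ of $\Delta$-regular graphs, of probability $1-o(1)$, such that every sequence $G_n\in\mathcal G_n$ is good.
\end{fact}
\begin{proof}
Property (G2) follows from Friedman's theorem~\cite{Fri}. For the others we may use the configuration model, which is simple with probability bounded below. By a union bound, some set of size $j\le\eps n$ violates (G1) with probability at most $(C_\delta(j/n)^\delta)^j$. For small $\eps$ these terms sum to $o(1)$, and we diagonalize over $\delta$. The mean of $c_j$ is $\frac{d^j}{2j}\prod_{i=0}^{j-1}\frac{\Delta(n-i)}{\Delta n-2i-1}\le d^j/j$, so Markov's inequality gives (G3).
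\end{proof}

\subsection{The Potts model on the tree}
The tree recursion is governed by
\[
\phi(t)=\log\frac{(1+w)e^t+q-1}{e^t+q-1+w},\qquad a(t)=\frac{(1+w)e^t}{(1+w)e^t+q-1},\qquad b(t)=\frac{e^t}{e^t+q-1+w}.
\]

\begin{lemma}\label{lem:tree}
We have $d\hat p<1$. Moreover $\phi(t)\le t/d$ for $t\ge0$, with equality only at $0$ and at one point $t_*>0$. The values $a=a(t_*)$ and $b=b(t_*)$ satisfy $a-b=1/d$ and $a+b>1$.
\end{lemma}
\begin{proof}
With $y=e^{t/d}$, the inequality $\phi(t)\le t/d$ reads $w(y^d-y)\le(y-1)(y^d+q-1)$, so it holds by~\eqref{eq:betau}. We have $\phi'=a-b>0$ and $\phi''=(a-b)(1-a-b)$. The function $a+b$ is strictly increasing and equals $(2+w)/(q+w)<1$ at $0$. So $\phi$ is first strictly convex and then strictly concave. As $\phi(0)=0$ and $\phi'(0)=\hat p$, we get $\hat p<1/d$, that is, $w<q/(d-1)$.

The ratio in~\eqref{eq:betau} tends to $q/(d-1)$ as $y\to1$ and to infinity as $y\to\infty$. The infimum is therefore attained, which gives some $t_*>0$. At any such point the line $t/d$ is tangent to $\phi$. This line passes through $(0,\phi(0))$, so $\phi$ cannot be strictly convex on $[0,t_*]$. Hence $a+b>1$ at $t_*$, and in that range $\phi'=1/d$ has only one solution.
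\end{proof}

For a probability vector $m$ on $[q]$, put $\hat m_i=1+wm_i$. Let $\psi^0$ be the uniform vector. For $c\in[q]$, let $\psi^c$ give color $c$ weight proportional to $x=e^{t_*}$, and every other color weight proportional to $1$. Each $\psi=\psi^c$ with $0\le c\le q$ satisfies $\psi_i\propto\hat\psi_i^{\,d}$. It defines a reversible Markov chain on colors,
\[
\pi_i\propto\psi_i\hat\psi_i,\qquad Q(i,j)=(1+w\one_{i=j})\,\psi_j/\hat\psi_i.
\]
We call $c=0$ the \emph{disordered phase} and $c\ge1$ the \emph{ordered phases}. The superscript $c$ is omitted when it is clear.

\subsection{A percolation representation for each phase}
Put $\theta=\hat p$ if $c=0$, and $\theta=1/d$ if $c\ge1$. Define $M$ and $k$ by
\[
Q(i,j)=(1-\theta)\pi_j+\theta M(i,j),\qquad k(i,j)=M(i,j)/\pi_j .
\]
If $c=0$, then $M$ is the identity matrix, and we let each color be its own \emph{type}.

If $c\ge1$, there are two types: the color $c$ is \emph{red} ($\rd$), and the other colors are \emph{blue} ($\bl$). We have $Q(c,c)=a$ and $Q(i,c)=b$ for blue $i$. By Lemma~\ref{lem:tree}, the two types have stationary masses
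\begin{equation}\label{eq:half}
\pi_\rd=\frac b{1-\theta}>\frac12>\frac{1-a}{1-\theta}=\pi_\bl .
\end{equation}
It follows that $M(c,c)=1$ and that $M$ vanishes between the types. For distinct blue $i,j$,
\[
\theta M(i,j)=\frac1{x+q-1+w}-\frac1{(1+w)x+q-1}>0,
\]
and $M(i,i)>M(i,j)$. So there is $\kappa\in(0,1)$ such that, for all blue $i,j$ and all $m\ge0$,
\begin{equation}\label{eq:kappa}
M^m(i,j)=\kappa^m\one_{i=j}+\frac{1-\kappa^m}{q-1}.
\end{equation}

In every phase, $k$ is symmetric and is positive exactly on pairs of the same type. For $F\subseteq E$ and $\sigma\in[q]^V$ define
\[
W(F,\sigma)=(1-\theta)^{|E\setminus F|}\prod_{v\in V}\pi_{\sigma_v}\prod_{uv\in F}\theta\,k(\sigma_u,\sigma_v),
\]
and let $\bP=\bP^c=W/Z$ be the corresponding probability measure. Edges of $F$ are called \emph{open}. We have $Q(i,j)/\pi_j\propto(1+w\one_{i=j})/(\hat\psi_i\hat\psi_j)$ and $\pi_i\propto\hat\psi_i^{\,\Delta}$. Since $G$ is $\Delta$-regular, the $\sigma$-marginal of $\bP^c$ is $\mu$ \emph{for every} $c$. The following properties are immediate.
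\begin{enumerate}[(P1)]
\item Given $\sigma$, the edges are independent, and $uv$ is open with odds $\frac\theta{1-\theta}k(\sigma_u,\sigma_v)$.
\item Given $F$, the components of $(V,F)$ are colored independently, and each has a single type. A tree component $T$ has the \emph{broadcast law} $\br_T$, in which the root has law $\pi$ and colors propagate by $M$.
\item If a tree is colored by the Markov chain $(\pi,Q)$ and its edges are then opened as in (P1), they form a Bernoulli$(\theta)$ percolation.
\end{enumerate}

For $c=0$ this is the Edwards--Sokal coupling~\cite{ES}. For $c\ge1$ it combines three familiar devices: reweighting at a fixed point of the tree recursion~\cite{CC}, splitting a broadcast channel into a noisy part and a percolation~\cite{EKPS}, and grouping the colors into two classes~\cite{BBC}.

A component of $(V,F)$ is \emph{cyclic} if it is not a tree. Let $A$ be the set of vertices in cyclic components. The \emph{core} of $F$ is its largest subgraph of minimum degree at least two, and $s(F)$ is the dimension of its cycle space.

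\begin{fact}\label{fact:forest}
Let the edges of $F$ be independent, each open with probability at most $p<1$. Then $F$ is a forest with probability at least $\exp(-C_p\,\mathbb E\,s(F))$.
\end{fact}
\begin{proof}
Order the edges. Let $D_i$ be the increasing event that the $i$th edge is open and its endpoints are joined by earlier open edges. Then $s(F)=\sum_i\one_{D_i}$ and $\mathbb P(D_i)\le p$. Harris's inequality gives $\mathbb P(\bigcap_iD_i^c)\ge\prod_i(1-\mathbb P(D_i))$.
\end{proof}

\subsection{Mixing times and traps}
Let $\lambda$ and $\cE$ be the spectral gap and Dirichlet form of the Glauber dynamics. Its spectrum is nonnegative and $\min\mu=e^{-O(n)}$, so by~\cite[Chapter 12]{LP},
\begin{equation}\label{eq:gap}
(\lambda^{-1}-1)\log2\le\tmix\le Cn\lambda^{-1}.
\end{equation}
Write $\sigma\sim\sigma'$ if the colorings differ at exactly one vertex. In that case $\mu(\sigma)\le C\mu(\sigma')$. Define
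\[
\cD(f)=\sum_{\sigma\sim\sigma'}\mu(\sigma)\big(f(\sigma)-f(\sigma')\big)^2,\qquad\text{so that}\qquad\cD(f)\le Cn\,\cE(f,f).
\]

In Sections~\ref{sec:sketch}--\ref{sec:upper} we work along a good sequence $G_n$, with $n$ ranging over an infinite set. A quantity is \emph{negligible}, written $\ngl$, if it is $O(n^{-j})$ for every $j$. All such bounds will be uniform over the vertices, edges and paths involved, so we may add up polynomially many of them.

\begin{definition}
A \emph{trap} is a sequence of functions $f:[q]^V\to[0,\infty)$ such that $\mu(f^2)=1$ and $\cD(f)$ is negligible. We write $\bP_f=f(\sigma)^2\,\bP$, with expectation $\bE_f$.
\end{definition}

Because $f$ depends only on $\sigma$, property (P1) also holds under $\bP_f$. So for each event $\mathcal A$ determined by $\sigma$ and $F\setminus\{uv\}$,
\begin{equation}\label{eq:edge}
\bP_f(\mathcal A,\,uv\in F)=\frac\theta{1-\theta}\,\bE_f\big[k(\sigma_u,\sigma_v);\,\mathcal A,\,uv\notin F\big].
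\end{equation}
Other conditional laws survive approximately. Call a $\sigma$-algebra $\cF$ \emph{admissible} for $f$ if $\bE\Var(f\mid\cF)$ is negligible.

\begin{lemma}\label{lem:cond}
Let $f$ be a trap. If $\cF$ is admissible and $|g|\le1$, then $\bE_fg=\bE_f\big[\bE[g\mid\cF]\big]+\ngl$. The $\sigma$-algebra generated by the colors outside a fixed set of $O(\log n)$ vertices is admissible.
\end{lemma}
\begin{proof}
Let $\bar f=\bE[f\mid\cF]$. Then $\bE[\bar f^2(g-\bE[g\mid\cF])]=0$, and $\bE|f^2-\bar f^2|\le2(\bE\Var(f\mid\cF))^{1/2}$ by Cauchy--Schwarz. This proves the first claim. For a set $\Lambda$, change its colors one at a time to get $\bE\Var(f\mid\sigma_{V\setminus\Lambda})\le C^{|\Lambda|}\cD(f)$.
\end{proof}

\section{Extended proof sketch}\label{sec:sketch}
If the spectral gap is smaller than every power of $n$, then the positive and negative parts of the second eigenfunction are two traps with disjoint supports. We exclude this in three stages.

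\medskip\noindent\textbf{Stage I.}
We first show that a trap can be shattered by choosing the right representation. Call a trap $f$ \emph{$(c,\eps)$-shattered} if $\bP^c_f(|A|>\eps n)$ is negligible.

\begin{proposition}\label{prop:pure}
Let $f$ be a trap and $\eps>0$. Along a subsequence, there are a phase $c\in\{0,\dots,q\}$ and a $(c,\eps)$-shattered trap whose support is contained in that of $f$.
\end{proposition}

The proof looks only at balls of bounded radius. A trap is locally close to one of the $q+1$ tree measures, and under that measure $F$ is a percolation with $d\theta\le1$, which has no infinite component.

\medskip\noindent\textbf{Stage II.}
The main step is to exclude the ordered phases, although they are stationary on the tree.

\begin{proposition}\label{prop:ordered}
There is $\eps>0$ such that no trap is $(c,\eps)$-shattered with $c\ge1$.
\end{proposition}

We count the half-edges at the vertices of the cyclic components of each type. An edge that leads from such a component to a tree is open with probability $\theta$. Since $d\theta=1$, these edges cancel out of the count. What remains involves the edges with two arms, meaning that each endpoint is joined to a cycle without using the edge. The odds that such an edge is open are multiplied by $1/\pi_\rd<2$ in a red component, and by about $1/\pi_\bl>2$ in a blue one.

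Subtracting the red count from the blue count gives $\bE_fK\le C\,\bE_fN+\ngl$. Here $K$ is the number of open two-armed edges, and $N$ is the excess of open edges over vertices in $A$. But (G1) makes $N$ a tiny fraction of $K$ in a shattered configuration. So $\bE_fK$ is negligible, which is impossible for a trap.

This argument needs tree components to have their equilibrium colors under $\bP_f$. The trees are critical and can have polynomial size, so Lemma~\ref{lem:cond} does not apply to them. Proposition~\ref{prop:trees} supplies the missing comparison.

\medskip\noindent\textbf{Stage III.}
In the disordered phase $d\theta<1$. A similar count shows that a shattered trap has $O(\log n)$ independent open cycles on average, so it can be compared with a product measure.

\begin{proposition}\label{prop:disordered}
There is $\eps>0$ such that no two $(0,\eps)$-shattered traps have disjoint supports.
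\end{proposition}

\section{Traps shatter in the representation of some phase}\label{sec:pure}
In this section we prove Proposition~\ref{prop:pure}. The use of expansion to select a single phase is in the spirit of~\cite{MMS}.

\subsection{The tree recursion selects one phase}
For probability vectors $m_1,\dots,m_d$ on $[q]$, let $\Phi(m_1,\dots,m_d)$ be the probability vector proportional to the coordinatewise product of $\hat m_1,\dots,\hat m_d$. Given $\sigma$, define messages on the directed edges of $G$ by
\[
m^0_{v\to u}=\text{the point mass at }\sigma_v,\qquad m^{r+1}_{v\to u}=\Phi\big((m^r_{z\to v})_{z\sim v,\,z\ne u}\big).
\]

\begin{lemma}\label{lem:BP}
For each $\eta>0$ there is $R$ with the following property. For every $\sigma$ there are $r\le R$ and a phase $c$ such that $\|m^r_{v\to u}-\psi^c\|_\infty\le\eta$ for all but $\eta n$ directed edges.
\end{lemma}
\begin{proof}
Put $h(m)=\log(\max\hat m/\min\hat m)\in[0,\beta]$. Let $m=\Phi(m_1,\dots,m_d)$ and $t=\log(\max m/\min m)$. Then
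\begin{equation}\label{eq:pot}
h(m)\le\phi(t)\le\frac td\le\frac1d\sum_{i=1}^dh(m_i).
\end{equation}
To see the first inequality, let $z=1/\min m\ge e^t+q-1$, and note that $h(m)=\log\frac{z+we^t}{z+w}$ decreases in $z$. The second is Lemma~\ref{lem:tree}, and the third is clear.

Call the difference between the two ends of~\eqref{eq:pot} the \emph{defect}. It is continuous in $(m_1,\dots,m_d)$. If it vanishes, then $t\in\{0,t_*\}$ and $z=e^t+q-1$, so $m$ is one of the fixed points $\psi^c$. If it vanishes and all the inputs are fixed points, then the inputs are equal. Indeed, $\sum_ih(m_i)\in\{0,t_*\}$ forces them to be all disordered or all ordered, and in the second case $t=\sum_ih(m_i)$ forces them to favor the same color.

Each directed edge is an input to exactly $d$ others. So the average of $h(m^r)$ over directed edges decreases at each step by the average defect. There is therefore $r\le R-3$ such that the steps producing $m^{r+1}$, $m^{r+2}$ and $m^{r+3}$ have average defect $O(1/R)$.

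In the rest of the proof, ``most'' means all but $o(n)$, and ``near'' means within $o(1)$, as $R\to\infty$ and uniformly in $n$ and $\sigma$. By compactness, most messages $m^{r+1}$ and $m^{r+2}$ are near fixed points. Since $\Delta\ge3$, any two messages into a vertex are inputs to a common outgoing message. Hence for most $v$, all messages $m^{r+1}$ into $v$ are near the same fixed point $\psi^{c(v)}$, and then so are all messages $m^{r+2}$ out of $v$. Define $c(v)$ arbitrarily at the other vertices.

For the same reason, for most $u$ all messages $m^{r+2}$ into $u$ are near the same fixed point. So most walks of length two join vertices with the same value of $c(\cdot)$. By (G2), the two-step random walk has a spectral gap bounded below. It follows that $c(\cdot)$ takes a single value at most vertices, and $m^{r+2}$ has the required property.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pure}}
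Choose $\ell$ so that Bernoulli$(1/d)$ percolation on the $\Delta$-regular tree joins the root to distance $\ell$ with probability at most $\eps/4$. Let
\[
g^c_v(\sigma)=\bP^c(v\text{ is joined in }F\text{ to distance }\ell\mid\sigma),
\]
which depends only on the colors in $B_\ell(v)$. Let $\alpha(\sigma)$ be the vector of color frequencies, and let $\eta_0=\frac13\min_{c\ne c'}\|\pi^c-\pi^{c'}\|_\infty$. Define
\[
\Omega_c=\Big\{\sigma:\ \|\alpha(\sigma)-\pi^c\|_\infty\le\eta_0,\ \ \sum_vg_v^c(\sigma)\le\eps n/2\Big\}.
\]
We claim that $\nu=f^2\mu$ gives negligible mass to the complement of $\bigcup_c\Omega_c$.

Take $\eta$ small in terms of $\eps$, $\eta_0$ and $\ell$, and take $R$ from Lemma~\ref{lem:BP}. Let $(g_v)$ be one of the families $(g_v^c)$ or $(\one_{\sigma_v=i})$. For $r\le R$, put $\bar g_v=\mu(g_v\mid\sigma_{V\setminus B_{\ell+r}(v)})$. Expand the $2j$th moment of $\sum_v(g_v-\bar g_v)$ under $\nu$. By Lemma~\ref{lem:cond}, a term is negligible if one of its vertices is at distance more than $2(\ell+r+1)$ from all the others. There are $O(n^j)$ other terms. As $j$ is arbitrary, outside an event of negligible $\nu$-probability we have
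\begin{equation}\label{eq:conc}
\Big|\sum_v(g_v-\bar g_v)\Big|\le\eta n\qquad\text{for all these families and all }r\le R.
\end{equation}

Suppose that $\sigma$ satisfies~\eqref{eq:conc}, and take $r$ and $c$ from Lemma~\ref{lem:BP}. By (G3), for all but $C_\ell\eta n+o(n)$ vertices $v$, the ball $B_{\ell+r+1}(v)$ is a tree and all messages $m^r$ entering $B_\ell(v)$ are within $\eta$ of $\psi^c$. These messages determine the law of the colors in $B_\ell(v)$ given the colors outside $B_{\ell+r}(v)$. That law is therefore within $C_\ell\eta$ of the Markov chain $(\pi^c,Q^c)$. By (P3), $\theta\le1/d$ and~\eqref{eq:conc}, we conclude that $\sigma\in\Omega_c$. This proves the claim.

Along a subsequence, some $c$ has $\nu(\Omega_c)\ge1/(2q+2)$. For large $n$, no single-site change leads from $\Omega_c$ to a different $\Omega_{c'}$. Using $f(\sigma)^2\le2(f(\sigma)-f(\sigma'))^2+2f(\sigma')^2$ for the pairs that leave $\Omega_c$, we get
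\[
\cD(f\one_{\Omega_c})\le C\cD(f)+Cn\Big(1-\nu\Big(\bigcup_{c'}\Omega_{c'}\Big)\Big)=\ngl.
\]
So $f\one_{\Omega_c}$, once normalized, is a trap.

Finally, a vertex $v\in A$ either is joined in $F$ to distance $\ell$ or has a cycle in $B_\ell(v)$. By (G3), the second case covers $O(\log n)$ vertices. By (P1) and the bounded differences inequality, $\bP^c(|A|>\eps n\mid\sigma)\le e^{-\Omega(n)}$ for all $\sigma\in\Omega_c$. \qed

\section{Recoloring trees of arbitrary size}\label{sec:trees}
Fix a phase $c$ and a vertex $\rho$, and let $T$ be the component of $\rho$ in $F$. If $T$ is a tree, let $\sigma'$ be obtained from $\sigma$ by replacing $\sigma_T$ with an independent sample from $\br_T$. Otherwise let $\sigma'=\sigma$.

\begin{proposition}\label{prop:trees}
For each $j$ there is $C_j$ such that, for all $\rho$ and all $f\ge0$,
\[
\bE\big(f(\sigma)-f(\sigma')\big)^2\le n^{C_j}\cD(f)+2n^{-j}\mu(f^2).
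\]
\end{proposition}

We recolor $T$ in depth-first order, as in the cutwidth bound of~\cite{BKMP}. At each moment only $O(\log n)$ open edges leave the recolored part. However, $T$ is random and may have polynomial size, so specifying these edges directly would cost a factor $n^{O(\log n)}$. We show that, with high probability for every $\sigma$, they can be specified with $O(\log n)$ bits.

\subsection{Eligible edges}
Let $\gamma=(u_0=\rho,u_1,\dots,u_m)$ be a self-avoiding open path. Let $F-\gamma$ be the graph obtained from $(V,F)$ by deleting the vertices of $\gamma$. Define $t_i$ as the number of vertices that are among $u_i,\dots,u_m$, or that lie in a component of $F-\gamma$ joined to one of these by an open edge. When $T$ is a tree rooted at $\rho$, the subtree below $u_i$ has exactly $t_i$ vertices.

An edge $u_iz\in E$ with $i<m$ and $z\notin\gamma$, open or closed, is \emph{eligible} if
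\begin{enumerate}
\item $z$ has the same type as $\rho$, and
\item the component of $z$ in $F-\gamma$ is a tree with at least $t_{i+1}$ vertices.
\end{enumerate}
If $T$ is a tree and some eligible edge at $u_i$ is open, then $t_i\ge2t_{i+1}$. So in that case at most $\Delta\log_2n$ eligible edges are open. Call $(F,\sigma)$ \emph{tame} if $T$ is a tree and every open path from $\rho$ has at most $L$ eligible edges.

\begin{lemma}\label{lem:tame}
For each $j$ there is $L=O(\log n)$ such that, for every $\sigma$,
\[
\bP(T\text{ is a tree and }(F,\sigma)\text{ is not tame}\mid\sigma)\le n^{-j}.
\]
\end{lemma}
\begin{proof}
Condition on $\sigma$, and let $s_\rho$ be the dimension of the cycle space of $T$. Two open paths with the same endpoints differ by an element of this space, so there are at most $2^{s_\rho}$ open paths from $\rho$ to any given vertex. Hence the numbers
\[
z_\gamma=\bE\big[\one_{\gamma\subseteq F}\,2^{-s_\rho}\mid\sigma\big]
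\]
sum to at most $n$ over all self-avoiding paths $\gamma$ from $\rho$. For $z_\gamma>0$, let $\bP_\gamma$ be the law of $F$ with density $\one_{\gamma\subseteq F}2^{-s_\rho}/z_\gamma$ relative to $\bP(\cdot\mid\sigma)$.

Under $\bP_\gamma$, first reveal $F-\gamma$. Then reveal the remaining edges at $u_m,u_{m-1},\dots,u_0$, in this order. Whether an edge is eligible is known before it is revealed. An eligible edge leads to a tree of $F-\gamma$, so opening it raises $s_\rho$ by at most one, whatever the states of the other unrevealed edges. By (P1), each eligible edge is therefore open with conditional probability at least a constant $p_1>0$.

Let $\mathcal B_\gamma$ be the event that $\gamma$ is open, $T$ is a tree, and $\gamma$ has more than $L$ eligible edges. On $\mathcal B_\gamma$, at most $\Delta\log_2n$ of the first $L$ eligible edges are open. For a suitable $L=O(\log n)$ this gives
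\[
\bP_\gamma(\mathcal B_\gamma)\le\mathbb P\big(\mathrm{Bin}(L,p_1)\le\Delta\log_2n\big)\le n^{-j-1}.
\]
Since $s_\rho=0$ on $\mathcal B_\gamma$, we have $\bP(\mathcal B_\gamma\mid\sigma)=z_\gamma\bP_\gamma(\mathcal B_\gamma)$. Sum over $\gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trees}}
By (P2), the colorings $\sigma$ and $\sigma'$ are exchangeable given $F$. If $T$ is a tree and neither $(F,\sigma)$ nor $(F,\sigma')$ is tame, we use $(f(\sigma)-f(\sigma'))^2\le f(\sigma)^2+f(\sigma')^2$. Lemma~\ref{lem:tame} then gives
\begin{equation}\label{eq:tame}
\bE\big(f(\sigma)-f(\sigma')\big)^2\le2\,\bE\big[(f(\sigma)-f(\sigma'))^2;\,(F,\sigma)\text{ tame}\big]+2n^{-j}\mu(f^2).
\end{equation}

List the vertices of $T$ in depth-first preorder from $\rho$. Children are visited in increasing order of subtree size, with ties broken by label. For $v\in T$, let $S_v$ consist of $v$ and the vertices before it. Let $\sigma^v$ agree with $\sigma'$ on $S_v$ and with $\sigma$ elsewhere. Consecutive colorings differ at no more than one vertex, so
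\[
\big(f(\sigma)-f(\sigma')\big)^2\le n\sum_{v\in T}\ \sum_{\xi\sim\sigma^v}\big(f(\sigma^v)-f(\xi)\big)^2 .
\]
By~\eqref{eq:tame}, it now suffices to show that for every vertex $v$ and coloring $\zeta$,
\begin{equation}\label{eq:cong}
\bP\big((F,\sigma)\text{ tame},\ v\in T,\ \sigma^v=\zeta\big)\le n^{C_j}\mu(\zeta).
\end{equation}

Let $\gamma=(u_0,\dots,u_m)$ be the path in $T$ from $\rho$ to $v$. Call the open edges between $S_v$ and $T\setminus S_v$ \emph{pending}. A pending edge either is incident to $v$, or joins some $u_i$ with $i<m$ to a child that comes after $u_{i+1}$. An edge of the second kind is eligible, because of the order in which children are visited. So there are $O(\log n)$ pending edges.

Let $F'$ be $F$ without its pending edges. Then $S_v$ is a tree component of $F'$, and $W(F,\sigma)\le n^CW(F',\sigma)$. For fixed $F$, sum over the colorings $\sigma$ that agree with $\zeta$ outside $S_v$ and apply (P2) to $F'$. This gives
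\begin{equation}\label{eq:oneF}
\bP(F,\ \sigma^v=\zeta)=\sum_\sigma\bP(F,\sigma)\,\br_{S_v}(\zeta_{S_v})\le n^C\sum_\sigma\bP(F',\sigma)\,\br_{S_v}(\zeta_{S_v})=n^C\,\bP(F',\zeta).
\end{equation}

It remains to count the sets $F$ that give rise to a given $(F',\zeta)$ on the tame event. The set $F'$ determines $S_v$, $\gamma$ and $F-\gamma$. Once the type of $\sigma_\rho$ is specified, we know the type of every vertex under $\sigma$: it is the specified type on $S_v$, and the type under $\zeta$ elsewhere. Next specify the pending edges at $v$, with $\Delta$ bits. For $i=m-1,\dots,0$ in turn, we now know $t_{i+1}$, and so we can list the eligible edges at $u_i$. One bit for each of them says whether it is pending. This uses at most $L$ further bits, so there are at most $q2^{\Delta+L}$ choices of $F$. Summing~\eqref{eq:oneF} over these, and then over $F'$, proves~\eqref{eq:cong}. \qed

\subsection{Resampling an edge together with a tree}
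For an ordered pair $(x,y)$ of adjacent vertices, let $T_{xy}$ be the component of $x$ in $F\setminus\{xy\}$. Let $\cF_{xy}$ record $F\setminus\{xy\}$ and all colors, except that the colors in $T_{xy}$ are omitted when $T_{xy}$ is a tree.

When $T_{xy}$ is a tree, the state of $xy$ and the colors in $T_{xy}$ have, given $\cF_{xy}$, the conditional weights
\begin{equation}\label{eq:weights}
(1-\theta)\,\br_{T_{xy}}(\sigma)\quad\text{if }xy\notin F,\qquad\qquad\theta\,k(\sigma_x,\sigma_y)\,\br_{T_{xy}}(\sigma)\quad\text{if }xy\in F.
\end{equation}
If also $y\notin T_{xy}$, then \emph{$xy$ is open with conditional probability $\theta$}. Given that it is open, the colors in $T_{xy}$ propagate by $M$ from $\sigma_y$.

\begin{corollary}\label{cor:adm}
For every trap and every phase, the $\sigma$-algebras $\cF_{xy}$ are admissible.
\end{corollary}
\begin{proof}
If $T_{xy}$ is not a tree, then $f$ is determined by $\cF_{xy}$. Otherwise~\eqref{eq:weights} shows that the colors in $T_{xy}$ have bounded density relative to $\br_{T_{xy}}$, and that $xy$ is closed with probability bounded below. So $\bE\Var(f\mid\cF_{xy})$ is at most a constant times the left side of Proposition~\ref{prop:trees} with $\rho=x$.
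\end{proof}

\section{The ordered phases are unstable}\label{sec:ordered}

\subsection{Two-armed edges}\label{sec:twoarm}
This subsection applies to every phase. Call an edge $uv\in E$ \emph{two-armed}, of type $\tau$, if both $u$ and $v$ lie in cyclic components of $F\setminus\{uv\}$ of type $\tau$. Let $A_\tau$ be the part of $A$ of type $\tau$. The open edges in $A_\tau$ fall into three classes:
\begin{itemize}
\item $H_\tau$ edges outside the core;
\item $U_\tau$ edges on the cycles of components with exactly one cycle;
\item $K_\tau$ two-armed edges, which form the cores of the other components.
\end{itemize}
Let $N_\tau=H_\tau+U_\tau+K_\tau-|A_\tau|\ge0$, and let $I_\tau$ be the number of closed two-armed edges of type $\tau$. A letter without a subscript denotes the sum over types.

Fix $\ell\ge1$, and consider a two-armed edge $uv$, where $u$ is the endpoint with the smaller label. Call the edge \emph{deep} if, in $F\setminus\{uv\}$, the vertex $u$ is at distance at least $\ell$ from the core. Otherwise call it \emph{shallow}. None of these notions depends on the state of $uv$.

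\begin{lemma}\label{lem:sparse}
\begin{enumerate}[(i)]
\item For every trap, the expected number of shallow edges, open or closed, is at most $C_\ell\,\bE_fN$.
\item For each $\delta>0$ there is $\eps>0$ such that every $(c,\eps)$-shattered trap satisfies $\bE_fN\le\delta\,\bE_fK+\ngl$.
\item Every trap satisfies $\bE_fK\ge n^{-C}$ for large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $uv$ be open and shallow, and let $z$ be the vertex of the core of $F\setminus\{uv\}$ nearest to $u$. The path from $z$ to $u$, followed by $uv$, lies in the core of $F$. So $z$ has degree at least three in the core of $F$. There are at most $2N$ such vertices, hence at most $C_\ell N$ open shallow edges. By~\eqref{eq:edge}, the closed ones are at most a constant times as many in expectation.

(ii) The open two-armed edges form a graph with $K$ edges and $K-N$ vertices, all in $A$. By (G1), $N\le\delta K$ whenever $|A|\le\eps n$.

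(iii) Breadth-first search from any vertex finds two non-tree edges within depth $\log_dn+3$. Otherwise one of the $\Delta$ branches would be a complete $d$-ary tree with more than $n$ vertices. So $G$ has a connected subgraph $\Gamma$ with two independent cycles and $O(\log n)$ edges. By Lemma~\ref{lem:cond}, $\Gamma$ is monochromatic with $\bP_f$-probability at least $n^{-C}$. Given this, (P1) shows that $\Gamma\subseteq F$ with probability at least $n^{-C}$, and then $K\ge1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ordered}}
Let $c\ge1$, so that $\theta/(1-\theta)=1/(d-1)$, and let $f$ be a trap. Let $J_\tau$ count the closed edges between $A_\tau$ and tree components. Let $J_\times$ count the edges between $A_\rd$ and $A_\bl$, all of which are closed. Counting the half-edges at $A_\tau$ gives
\[
\Delta|A_\tau|=2(H_\tau+U_\tau+K_\tau)+2I_\tau+J_\tau+J_\times .
\]
Since $\Delta-2=d-1$, this can be rewritten as
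\begin{equation}\label{eq:count}
(d-1)(H_\tau+U_\tau+K_\tau)=\Delta N_\tau+2I_\tau+J_\tau+J_\times,\qquad\tau\in\{\rd,\bl\}.
\end{equation}
We compare the expectations of these terms. By Lemma~\ref{lem:cond} and Corollary~\ref{cor:adm}, we may use the conditional laws~\eqref{eq:weights} under $\bP_f$, at the price of a negligible error.

\medskip\noindent\emph{Edges with one arm.}
Consider the $\cF_{xy}$-measurable event that $T_{xy}$ is a tree and $y$ lies in a cyclic component of $F\setminus\{xy\}$ of type $\tau$. Among the pairs $(x,y)$ for which it holds, exactly $H_\tau$ are open and $J_\tau$ are closed. Each is open with conditional probability $1/d$. Therefore
\begin{equation}\label{eq:one}
\bE_fJ_\tau=(d-1)\,\bE_fH_\tau+\ngl .
\end{equation}

\medskip\noindent\emph{Components with one cycle.}
The edges counted by $U$ are the open edges $xy$ for which $T_{xy}$ is a tree containing $y$. Let $m$ be the distance from $x$ to $y$ in this tree. By~\eqref{eq:weights}, the outcome that $xy$ is open and red has weight $\theta\pi_\rd k(c,c)=\theta$. The outcome that it is open and blue has weight
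\[
\theta\sum_{i,j\text{ blue}}\pi_iM^m(i,j)k(j,i)=\theta\sum_{i\text{ blue}}M^{m+1}(i,i)\ge\theta,
\]
by~\eqref{eq:kappa}. Hence
\begin{equation}\label{eq:uni}
\bE_fU_\rd\le\bE_fU_\bl+\ngl .
\end{equation}

\medskip\noindent\emph{Red edges with two arms.}
Since $k(c,c)=1/\pi_\rd$, equation~\eqref{eq:edge} gives
\begin{equation}\label{eq:red}
\bE_fI_\rd=(d-1)\,\pi_\rd\,\bE_fK_\rd .
\end{equation}

\medskip\noindent\emph{Blue edges with two arms.}
By~\eqref{eq:edge}, $(d-1)\bE_fK_\bl$ is the expected sum of $k(\sigma_u,\sigma_v)$ over the closed two-armed blue edges $uv$. Suppose that such an edge is deep. Let $xy$ be the $\ell$th edge on the open path from $u$ to the core, with $x$ nearer to $u$. Then $T_{xy}$ is a tree that contains $u$ but not $y$.

For fixed $u,v,x,y$, the event just described is the intersection of $\{xy\in F\}$ with an $\cF_{xy}$-measurable event. On it, the colors in $T_{xy}$ propagate by $M$ from the blue color $\sigma_y$. If $v\notin T_{xy}$, the conditional mean of $k(\sigma_u,\sigma_v)$ is $\frac{q-1}{\pi_\bl}M^{\ell+1}(\sigma_y,\sigma_v)$. If $v\in T_{xy}$, condition also on the color $i$ of the last common vertex of the paths from $y$ to $u$ and to $v$. The mean is then $\frac{q-1}{\pi_\bl}M^m(i,i)$ for some $m$. By~\eqref{eq:kappa}, in both cases it is at least $(1-\kappa^\ell)/\pi_\bl$.

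Sum over $u,v,x,y$, and use Lemma~\ref{lem:sparse}(i) for the shallow edges. With $\pi'=\pi_\bl/(1-\kappa^\ell)$, we obtain
\begin{equation}\label{eq:blue}
\bE_fI_\bl\le(d-1)\,\pi'\,\bE_fK_\bl+C_\ell\,\bE_fN+\ngl .
\end{equation}
By~\eqref{eq:half}, we can fix $\ell=\ell(q,\Delta)$ so that $\pi'<1/2$.

\medskip\noindent\emph{Conclusion.}
Take expectations in~\eqref{eq:count}. By~\eqref{eq:one}, the terms $H_\tau$ and $J_\tau$ cancel. Now subtract the red equation from the blue one, which cancels $J_\times$. Using~\eqref{eq:uni}, we find
\[
(d-1)\,\bE_f[K_\bl-K_\rd]\le\Delta\,\bE_fN+2\,\bE_fI_\bl-2\,\bE_fI_\rd+\ngl .
\]
Substituting~\eqref{eq:red} and~\eqref{eq:blue} gives
\[
(1-2\pi')\,\bE_fK_\bl+(2\pi_\rd-1)\,\bE_fK_\rd\le C\,\bE_fN+\ngl .
\]
Both coefficients on the left are positive. So $\bE_fK\le C_1\bE_fN+\ngl$ for some $C_1=C_1(q,\Delta)$. Take $\eps$ from Lemma~\ref{lem:sparse}(ii) with $\delta=1/(2C_1)$. If $f$ were $(c,\eps)$-shattered, then $\bE_fK$ would be negligible, contrary to Lemma~\ref{lem:sparse}(iii). \qed

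\section{Proof of polynomial mixing}\label{sec:upper}
In the next two subsections $c=0$. Thus $\theta=\hat p<1/d$ and $k(i,j)=q\one_{i=j}$.

\subsection{Disordered traps have few cycles}
\begin{lemma}\label{lem:fewcycles}
There is $\eps>0$ such that every $(0,\eps)$-shattered trap satisfies $\bP_f(F\text{ is a forest})\ge n^{-C}$ for large $n$.
\end{lemma}
\begin{proof}
We first bound $K$ by $U$. Let $Y_j$ be the number of vertices at $F$-distance $j$ from the core, so that $Y_0\le K+U$. Consider the pairs $(x,y)$ such that $T_{xy}$ is a tree not containing $y$, and $y$ is at distance $j$ from the core in $F\setminus\{xy\}$. There are at most $dY_j$ of them, and exactly $Y_{j+1}$ are open. By Corollary~\ref{cor:adm}, $\bE_fY_{j+1}\le d\theta\,\bE_fY_j+\ngl$.

The number of closed deep edges is at most $\Delta\sum_{j\ge\ell}Y_j$. By~\eqref{eq:edge} and Lemma~\ref{lem:sparse}(i),
\[
\bE_fK\le C(d\theta)^\ell\,\bE_f[K+U]+C_\ell\,\bE_fN+\ngl .
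\]
Choose $\ell$ large, and then choose $\delta$ and $\eps$ small in Lemma~\ref{lem:sparse}(ii). We get $\bE_fK\le\bE_fU+\ngl$.

Next we bound $U$. For any fixed self-avoiding path $\gamma$ of length $j$,
\begin{equation}\label{eq:path}
\bP_f(\gamma\text{ is open and lies in a tree component})\le\theta^j+\ngl .
\end{equation}
This follows by induction on $j$. Indeed, let $yx$ be the last edge of $\gamma$. The event requires that $T_{xy}$ be a tree not containing $y$, and that the shorter path be open and lie in a tree component of $F\setminus\{xy\}$. Given these two conditions, $xy$ is open with conditional probability $\theta$. Whatever its state, the shorter path lies in a tree component of $F$.

Choose $j_0=O(\log n)$ with $(d\theta)^{j_0}\le n^{-3}$. Closing an edge counted by $U$ turns its component into a tree, and by~\eqref{eq:edge} it changes the probability by a bounded factor. For cycles of length at most $j_0$, apply~\eqref{eq:path} to the rest of the cycle. A longer cycle leaves an open path of length $j_0$ in a tree component, and $G$ has at most $\Delta nd^{j_0-1}$ paths of this length. Only polynomially many paths are involved, so by (G3),
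\[
\bE_fU\le C\sum_{j\le j_0}jc_j\theta^j+Cn^2(d\theta)^{j_0}+\ngl\le C\log n .
\]
Thus $\bE_fs(F)\le\bE_f[K+U]\le C\log n$. Apply Fact~\ref{fact:forest} conditionally on $\sigma$, and then Jensen's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:disordered}}
Let $F$ be a Bernoulli$(\theta)$ percolation, and give the vertices independent uniform labels in $[q]$. Color each tree component by the label of its first vertex, and color all cyclic components $1$. Let $\bQ$ be the resulting law of $(F,\sigma)$.

If $F$ has $\mathsf t$ tree components and $\sigma$ is constant on components, then
\[
W(F,\sigma)=\theta^{|F|}(1-\theta)^{|E\setminus F|}q^{N-\mathsf t}.
\]
Hence $\bQ\le W=Z\bP$, with equality when $F$ is a forest. By Lemma~\ref{lem:fewcycles}, a $(0,\eps)$-shattered trap satisfies
\begin{equation}\label{eq:Qmass}
\bQ(f^2)\ge Z\,\bP_f(F\text{ is a forest})\ge Zn^{-C}.
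\end{equation}

We bound $\Var_\bQ f$ by the Efron--Stein inequality, applied to the edges and the labels. Changing the label of $v$ recolors at most the component of $v$, and only if it is a tree. Opening a closed edge recolors at most one component, which is a tree containing an endpoint of the edge. Here $\br_T$ is uniform on the $q$ constant colorings of $T$. So each Efron--Stein term is at most $CZ$ times the left side of Proposition~\ref{prop:trees}, for some root $\rho$. It follows that $Z^{-1}\Var_\bQ f$ is negligible.

If two such traps had disjoint supports, then for each $n$ one of them would be supported on a set of $\bQ$-probability at most $1/2$. By Cauchy--Schwarz, that one would satisfy $\Var_\bQ f\ge\frac12\bQ(f^2)$. This contradicts~\eqref{eq:Qmass}. \qed

\subsection{Proof of Theorem~\ref{thm:main}: upper bound}
Take $\mathcal G_n$ from Fact~\ref{fact:good}, and let $G_n\in\mathcal G_n$ have the smallest spectral gap $\lambda$. By~\eqref{eq:gap}, it suffices to show that $\lambda\ge n^{-C}$ for some $C$ and all large $n$. Suppose not. Then $\lambda$ is negligible along a subsequence.

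Let $\varphi$ be a corresponding eigenfunction. It has mean zero, so its positive and negative parts $\varphi_\pm$ are both nonzero. They satisfy
\[
\cE(\varphi_\pm,\varphi_\pm)\le\cE(\pm\varphi,\varphi_\pm)=\lambda\,\mu(\varphi_\pm^2).
\]
Once normalized, they are two traps with disjoint supports. Choose $\eps$ small enough for Propositions~\ref{prop:ordered} and~\ref{prop:disordered}, and apply Proposition~\ref{prop:pure} to each trap in turn. Along a further subsequence we obtain two shattered traps with disjoint supports. By Proposition~\ref{prop:ordered}, both are $(0,\eps)$-shattered. This contradicts Proposition~\ref{prop:disordered}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:SW}]
On graphs of maximum degree $\Delta$, the spectral gap of the Swendsen--Wang dynamics is at least $\lambda/C$~\cite{U1}. The gap of the random-cluster Glauber dynamics is at least that of the Swendsen--Wang dynamics divided by $C|E|\log|E|$~\cite{U2}. Both chains have nonnegative spectrum and smallest stationary mass $e^{-O(n)}$, so the upper bound in~\eqref{eq:gap} applies to them as well.
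\end{proof}

\section{Polynomial lower bound on the mixing time}\label{sec:lower}
We show that the Potts measure is nearly flat in a window of width about $n^{-1/3}$ around an ordered phase. Take $c=1$, and recall that $\alpha(\sigma)$ is the vector of color frequencies. Let $X(t)$ be the total weight $W$ of the pairs $(F,\sigma)$ with $\|\alpha(\sigma)-\pi\|_\infty\le t$.

\begin{lemma}\label{lem:flat}
There is $C_0$ such that, with probability $1-o(1)$,
\[
X(C_0n^{-1/3})\ge e^{-C_0\log^2n}\qquad\text{and}\qquad X(n^{-1/3}\log n)\le e^{C_0\log^3n}.
\]
\end{lemma}
\begin{proof}
For the first bound, keep only the terms in which $F$ is a forest. On these, $W$ agrees with the law of a Bernoulli$(1/d)$ percolation whose components are colored independently by their broadcast laws. By Fact~\ref{fact:forest} and (G3), this percolation is a forest with probability at least $e^{-C\log^2n}$.

Condition on this decreasing event. By Harris's inequality and comparison with a critical branching process, the component of a given vertex has at least $j$ vertices with probability at most $Cj^{-1/2}$. So the components larger than $n^{2/3}$ contain $O(n^{2/3})$ vertices in expectation. The squared sizes of the other components have expected sum $O(n^{4/3})$. Each vertex has color law $\pi$, so $\mathbb E\|\alpha-\pi\|_\infty=O(n^{-1/3})$. Markov's inequality gives the first bound.

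For the second bound we use the first moment in the configuration model, as in~\cite{GSVY}. Write $D$ for relative entropy, and let $\varrho^*_{ij}=\pi_iQ(i,j)$. Fix a coloring with frequencies $\alpha$. By Stirling's formula, the color pairs on directed edges have a given symmetric empirical law $\varrho$, with marginals $\alpha$, with probability at most $n^Ce^{-\frac{\Delta n}2D(\varrho\|\alpha\otimes\alpha)}$. Recall that $\sum_FW(F,\sigma)=\prod_v\pi_{\sigma_v}\prod_{uv}Q(\sigma_u,\sigma_v)/\pi_{\sigma_v}$. The expected total weight of the colorings with statistics $(\alpha,\varrho)$ is therefore at most
\begin{equation}\label{eq:first}
n^C\exp\Big(n\Big[d\,D(\alpha\|\pi)-\frac\Delta2D(\varrho\|\varrho^*)\Big]\Big).
\end{equation}

Suppose that $\|\alpha-\pi\|_\infty\le t$. Put $\zeta_i=\alpha_i/\pi_i-1$ and $g=\zeta/(1+\theta)$, and work in $L^2(\pi)$. The eigenvalues of $Q$ on mean-zero functions are at most $\theta$. The variational formula for relative entropy gives
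\[
D(\varrho\|\varrho^*)\ge2\langle\zeta,g\rangle-\log\sum_{i,j}\varrho^*_{ij}e^{g_i+g_j}=2\langle\zeta,g\rangle-\langle g,g+Qg\rangle+O(t^3)\ge\frac{\|\zeta\|^2}{1+\theta}-O(t^3).
\]
Also $D(\alpha\|\pi)=\frac12\|\zeta\|^2+O(t^3)$. Since $\Delta/(1+\theta)=d$, the quadratic terms in~\eqref{eq:first} cancel. Summing over the polynomially many pairs $(\alpha,\varrho)$, we get $\mathbb EX(t)\le n^Ce^{Cnt^3}$. Markov's inequality gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: lower bound]
Divide the interval $[C_0n^{-1/3},\,n^{-1/3}\log n]$ into $\lceil\log^3n\rceil$ equal parts. Their length $h$ is of order $n^{-1/3}\log^{-2}n$. By Lemma~\ref{lem:flat}, one part $[t,t+h]$ satisfies $X(t+h)\le CX(t)$.

Let $f$ be the function of $\|\alpha(\sigma)-\pi\|_\infty$ that equals $1$ up to $t$, vanishes from $t+h$ on, and is linear in between. One update changes $f$ by at most $1/(nh)$. Hence
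\[
\cE(f,f)\le(nh)^{-2}X(t+h)/Z,\qquad\mu(f^2)\ge X(t)/Z .
\]
Permuting the colors gives $q$ disjoint copies of the support of $f$, so this support has measure at most $1/q$. Thus $\Var_\mu f\ge\frac12\mu(f^2)$. It follows that $\lambda\le C(nh)^{-2}\le Cn^{-4/3}\log^4n$, and~\eqref{eq:gap} completes the proof.
\end{proof}

\end{document}
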